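\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onu}{\overline{\nu}}

\begin{document}

\title[Moments and boundedness of Skorokhod embeddings]{Moments and boundedness of solutions of the Skorokhod Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular one-dimensional diffusion and let $\mu$ be a target law. It is known when the Skorokhod embedding problem for $\mu$ in $X$ has a solution with finite mean.

For every $p\in(0,\infty)$ we give a necessary and sufficient condition for a solution with finite $p$th moment. We determine the least $p$th moment, up to constants depending only on $p$, by an explicit expression in the target law and the speed measure.

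For Brownian motion we also treat $p=\infty$. A centred law has a bounded embedding if and only if its quantile function satisfies a Dini-type condition, and the shortest possible horizon is determined up to a universal constant.
\end{abstract}

\maketitle

\section{Introduction}

Consider a regular, time-homogeneous diffusion $X$ on an interval, started at an interior point $x$ and absorbed at any endpoint which it can reach. Given a law $\mu$, a stopping time $\tau$ with $X_\tau\sim\mu$ is called an embedding of $\mu$, or a solution of the Skorokhod embedding problem (SEP). Following Monroe~\cite{Monroe}, it is minimal if every embedding $\sigma\le\tau$ equals $\tau$ almost surely. Independent randomisation is allowed. We study
\[ M_p=\inf_\tau\E[\tau^p]\quad(0<p<\infty),\qquad M_\infty=\inf_\tau\|\tau\|_\infty , \]
where $\tau$ runs over the embeddings of $\mu$ and $\inf\emptyset=\infty$.

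The case $p=1$ is understood. The criterion for finiteness in the next result was also obtained by Ankirchner, Hobson and Strack~\cite{AHS}.

\begin{theorem}[Hobson~\cite{Hobson}]\label{thm:hobson}
$M_1$ equals an explicit integral $E_X(x;\mu)$. When this is finite, the minimal embeddings are exactly those with mean $E_X(x;\mu)$.
\end{theorem}

For Brownian motion, the Burkholder--Davis--Gundy inequalities turn other moments of $\tau$ into moments of the stopped maximum. The delicate exponent is $p=1/2$, which is covered by the Cereteli--Davis criterion; see Davis~\cite{Davis} and Perkins~\cite{Perkins}. For a general diffusion this translation is not available, and the results of Cox and Hobson~\cite{CH04} on moments of $\sup_{t\le\tau}|X_t|$ answer a different question. Under suitable hypotheses the optimal embeddings are known. They are the hitting times of Root's barrier for $p>1$ and of Rost's reversed barrier for $p<1$; see \cite{Root,Rost,CoxWang,CoxPeskir}. However, these barriers are not explicit, and they do not by themselves tell us whether $M_p$ is finite.

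Our first result extends the criterion of Theorem~\ref{thm:hobson} to all exponents. It makes no assumption on the speed measure or on the target.

\begin{theorem}\label{thm:general}
Let $0<p<\infty$, and let $E_p$ be the quantity in Definition~\ref{def:E} below, computed in natural scale. The SEP for $\mu$ in $X$ has a solution with finite $p$th moment if and only if $E_p<\infty$. Moreover
\[ \tfrac16E_p\le M_p\le C_pE_p , \]
where $C_p$ depends only on $p$. For $p=1$ we have $M_1=E_1=E_X(x;\mu)$.
\end{theorem}

Bounded embeddings have been studied by Ankirchner and Strack~\cite{AS}, Eldan~\cite{Eldan}, Gassiat, Mijatovi\'c and Oberhauser~\cite{GMO}, and in \cite{AHS}. These papers give conditions which are necessary, or conditions which are sufficient, and the problem of a characterisation is left open in \cite{AHS}. Our second result solves it for Brownian motion.

For a law $\nu$ on $\R$ with quantile function $Q$, put $g(\xi)=Q(1/(1+e^{-\xi}))$. For $h>0$ let $\xi_h=\mathrm{sign}(\xi)(|\xi|-h)^+$. Define
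\begin{equation}\label{eqn:Gamma}
\begin{split}
\Gamma_0&=\sup_{\xi\in\R}\int_{-1}^1\frac{(g(\xi+h)-g(\xi))^2}{|h|}\,dh,\\
\Gamma_1&=\sup_{\xi\in\R}\int_1^\infty\frac{(g(\xi)-g(\xi_h))^2}{h^2}\,dh .
\end{split}
\end{equation}

\begin{theorem}\label{thm:bounded}
A law $\nu$ has a bounded embedding in Brownian motion null at zero if and only if $\nu$ is centred and $\Gamma_0+\Gamma_1<\infty$. There is a universal constant $C$ such that, for every centred $\nu$,
\[ C^{-1}(\Gamma_0+\Gamma_1)\le M_\infty\le C(\Gamma_0+\Gamma_1). \]
\end{theorem}

The first term penalises places where $\nu$ is thin. The second controls the tails, and is finite whenever the support is bounded. Conditions of Dini type also govern finite-time extinction for parabolic equations with absorption~\cite{BS}. That theory is an analogy only, and we do not use it.

Three examples, which are verified later, show what the criteria detect.

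\begin{example}\label{ex:fast}
Let $dY_t=(1+Y_t^2)dW_t$ with $Y_0=0$. Every $\nu\in L^1$ has an embedding with all moments finite. But if $\nu\in L^1\setminus L^p$ is symmetric, then it also has a minimal embedding with infinite $p$th moment. So the second half of Theorem~\ref{thm:hobson} has no analogue for $p>1$, even at the level of finiteness.
\end{example}

\begin{example}\label{ex:davis}
For Brownian motion, $E_{1/2}<\infty$ if and only if $\nu\in L^1$ and $\int_1^\infty|\int_{|z|\le y}z\,\nu(dz)|\,dy/y<\infty$. This is the Cereteli--Davis criterion.
\end{example}

\begin{example}\label{ex:thin}
Let $a>0$, and let $\nu$ have density proportional to
\[ \exp\{-z^{-2}(\log(1/|z|))^{-a}\} \]
on a small interval $[-z_0,z_0]$. Then $\nu$ has a bounded embedding in Brownian motion if and only if $a>1$.
\end{example}

\section{Preliminaries and the reduction to natural scale}

A change of scale does not alter stopping times. We therefore work with a diffusion $Y$ in natural scale, with $Y_0=0$, on an interval $I$ with endpoints $-\infty\le\ell<0<r\le\infty$. The target $\nu$ is a law on the closure $\overline I$ of $I$ in $\R$, and $\onu$ denotes its mean, if this exists. We write $H_z$ for the hitting time of $z$, $H_A$ for that of a set $A$, and $H_{a,b}=H_a\wedge H_b$. For standard facts about diffusions see \cite{BorSal}.

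The process $Y$ is a continuous local martingale. Let $L^z_t$ be its semimartingale local time. The speed measure $m$ is a Radon measure with full support in $(\ell,r)$, normalised so that
\[ \int_0^{t\wedge H_{\ell,r}}f(Y_v)\,dv=\int f(z)L^z_t\,m(dz). \]
Put $q(z)=2\int_{[0,z]}(z-y)m(dy)$ for $z\ge0$ and $q(z)=2\int_{[z,0)}(y-z)m(dy)$ for $z<0$, with values in $[0,\infty]$ at the endpoints. Thus $q''=2m$. Let
\[ \sC=\{f: f(z)=q(z)+cz+d\text{ for some }c,d\in\R,\ f\ge0\text{ on }\overline I\}. \]
The It\^o--Tanaka formula, localisation and Fatou's lemma give
\begin{equation}\label{eqn:fatou}
\E[f(Y_\sigma)]\le f(0)+\E[\sigma]
\end{equation}
for $f\in\sC$ and every finite stopping time $\sigma$.

Call $\nu$ \emph{admissible} if $\nu\in L^1$, with $\onu\le0$ when $\ell>-\infty$ and $\onu\ge0$ when $r<\infty$. A law with an integrable embedding is admissible. Indeed, $q$ grows at least linearly towards an infinite endpoint, so (\ref{eqn:fatou}) gives $\nu\in L^1$. The conditions on $\onu$ hold because a local martingale bounded below is a supermartingale.

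For admissible $\nu$ define, for $z\in\R$,
\[ u(z)=\int|y-z|\,\nu(dy)-|z|+|\onu| . \]
Then $u(z)=2\int(y-z)^+\nu(dy)+2\onu^-$ for $z\ge0$, and $u(z)=2\int(z-y)^+\nu(dy)+2\onu^+$ for $z\le0$. So $u$ is nonnegative, is nonincreasing in $|z|$ on each half-line, vanishes at finite endpoints of $I$, and satisfies $\frac12u''=\nu-\delta_0$. Set $\theta(0)=1$ and, for $z\ne0$,
\[ \theta(z)=1\wedge\inf\Big\{\frac{u(y)}{2|z-y|}: y\ne z\text{ lies between $0$ and $z$}\Big\}, \]
where $y=0$ is allowed. This function is also nonincreasing in $|z|$ on each half-line, and $\theta(z)\ge1\wedge u(z)/(2|z|)$.

The following facts are known. The second is a form of the familiar bound on the maximum of a minimal embedding; see \cite{CH06}.

\begin{lemma}\label{lem:minimal}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(i)] If $\tau$ is a finite embedding, there is an embedding $\sigma\le\tau$ with $\E[L^z_\sigma]=u(z)$ for all $z$.
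\item[(ii)] If $\sigma$ is a finite stopping time with $\E[L^z_\sigma]=u(z)$ for all $z$, then $\Prob(H_z\le\sigma)\le\theta(z)$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry assume $\onu\le0$. Write $Y_t=W_{[Y]_t}$ with $W$ a Brownian motion. There is a minimal embedding $S\le[Y]_\tau$ of $\nu$ in $W$ \cite[Proposition 2]{Monroe}. For a minimal embedding, the family $(W^-_{t\wedge S})_{t\ge0}$ is uniformly integrable. This is \cite[Theorem 3]{Monroe} if $\onu=0$, and the main characterisation of \cite{CH06} if $\onu<0$. By Tanaka's formula the expected local time of $W$ at $z$ up to $S$ is therefore $2\int(z-y)^+\nu(dy)-2z^+=u(z)$. Take $\sigma=\inf\{t:[Y]_t\ge S\}$.

(ii) For $0\le y<z$, Tanaka's formula gives
\[ u(y)\ge\E[L^y_{\sigma\wedge H_z}]=2\E[(Y_{\sigma\wedge H_z}-y)^+]\ge2(z-y)\Prob(H_z\le\sigma). \]
The case $z<0$ is symmetric.
\end{proof}

\section{The least $p$th moment is comparable to an explicit integral}

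\begin{definition}\label{def:E}
For $0<p<1$ put
\begin{gather*}
\kappa(t)=\sup_{f\in\sC}\Big\{\int(f\wedge t)\,d\nu-f(0)\Big\},\\
E_p=p(1-p)\int_0^\infty t^{p-2}\kappa(t)\,dt .
\end{gather*}
For $p\ge1$ put $E_p=\infty$ if $\nu$ is not admissible. Otherwise let $N(z)=\int_{[z,r)}u\,dm$ for $z\ge0$ and $N(z)=\int_{(\ell,z]}u\,dm$ for $z<0$, and put
\[ E_p=\int_{\{u>0\}}\Big(\frac{N(z)}{\theta(z)}\Big)^{p-1}u(z)\,m(dz). \]
\end{definition}

The supremum defining $\kappa$ is over two real parameters. By Fubini's theorem, for admissible $\nu$,
\begin{equation}\label{eqn:E1}
E_1=\int u\,dm=\int q\,d\nu+2\onu^-m([0,r))+2\onu^+m((\ell,0)),
\end{equation}
which is the quantity of \cite{Hobson}.

In natural scale, Theorem~\ref{thm:general} takes the following form.

\begin{theorem}\label{thm:natural}
We have $M_1=E_1$, and
\begin{align*}
\frac{1}{2e}E_p&\le M_p\le C_pE_p&&(p>1),\\
\frac{1}{2}E_p&\le M_p\le\frac{2}{1-p}E_p&&(0<p<1).
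\end{align*}
One embedding achieves the upper bound for all $p\ge1$, and another achieves it for all $p<1$.
\end{theorem}

\subsection{The case $p\ge1$}
We may assume that $\nu$ is admissible and $\nu\ne\delta_0$. For the upper bound we kill $Y$ at a rate given by its local times. This construction is that of Bertoin and Le Jan~\cite{BLJ}; what we need in addition is an estimate for its Green function.

Let $(\alpha,\beta)=\{u>0\}$. This interval contains $0$ and lies in $(\ell,r)$, and $\nu$ is carried by its closure. With $\mathbf e$ an independent standard exponential variable, set
\[ A_t=\int_{(\alpha,\beta)}L^z_t\,\frac{\nu(dz)}{u(z)},\qquad \tau_*=\inf\{t:A_t\ge\mathbf e\}\wedge H_{\alpha,\beta}. \]
Let $G(y,z)=\E^y[L^z_{\tau_*}]$ for $y,z\in(\alpha,\beta)$, where the same rule is used for the process started at $y$.

\begin{lemma}\label{lem:green}
We have $G(0,z)=u(z)$, and
\begin{equation}\label{eqn:green}
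G(y,z)\le\frac{3u(z)}{\theta(y^+)\vee\theta(z)}\qquad(z\ge0).
\end{equation}
If $E_1<\infty$ then $\tau_*$ is an embedding of $\nu$, and $\E[\tau_*]=E_1$.
\end{lemma}

\begin{proof}
On $(\alpha,\beta)$ define
\[ \psi(z)=u(z)\Big(1+2u(0)\int_0^{z^+}\frac{dy}{u(y)^2}\Big),\qquad \phi(z)=u(z)\Big(1+2u(0)\int_{-z^-}^0\frac{dy}{u(y)^2}\Big). \]
Since $\frac12u''=\nu-\delta_0$, both functions solve $\frac12f''=f\nu/u$, including at the origin. This is the equation for harmonic functions of the killed process. Their Wronskian is $\psi'\phi-\psi\phi'=2u(0)$.

The function $u$ is bounded and Lipschitz, and vanishes at $\alpha$ and $\beta$ when these are finite. So $\int u^{-2}$ diverges at both ends. Hence $\psi/\phi\to0$ at $\alpha$ and $\phi/\psi\to0$ at $\beta$. The Green function for the process stopped also at $H_{a,b}$ is given by the usual formula in terms of the solutions $\psi-\frac{\psi(a)}{\phi(a)}\phi$ and $\phi-\frac{\phi(b)}{\psi(b)}\psi$. Letting $a\downarrow\alpha$ and $b\uparrow\beta$ we obtain
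\[ G(y,z)=\psi(y\wedge z)\phi(y\vee z)/u(0). \]
In particular $G(0,z)=u(z)$, and so $\E[\tau_*]=\int u\,dm$.

For $0\le v<w<\beta$ we have $u(v)\ge\max\{u(w),2\theta(w)(w-v)\}$. Hence
\[ \int_0^w\frac{dv}{u(v)^2}\le\frac1{u(w)\theta(w)},\qquad\text{and so}\qquad\frac{\psi(w)}{u(0)}\le1+\frac2{\theta(w)}\le\frac3{\theta(w)} . \]
Also $\psi\le u(0)$ on $(\alpha,0]$, and $\phi(y\vee z)\le u(z)$ if $z\ge0$. This proves (\ref{eqn:green}).

Finally suppose $E_1<\infty$, so that $\tau_*$ is finite. On $(\alpha,\beta)$ the law of $Y_{\tau_*}$ is $G(0,z)\nu(dz)/u(z)=\nu(dz)$. The remaining mass sits at $\alpha$ and $\beta$. If at most one of them is finite, this determines the law. If both are finite, then $\onu=0=\E[Y_{\tau_*}]$, which determines the two atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural} for $p\ge1$]
Lemma~\ref{lem:minimal}(i) gives $M_1\ge\int u\,dm$, and Lemma~\ref{lem:green} gives the reverse inequality. Let $p>1$. We treat the part $E_p^+$ of $E_p$ which comes from $z\ge0$; the other part is symmetric. For $s\in[0,1]$ put
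\[ D_s=\{z\ge0:\theta(z)\le s\},\qquad n(s)=\int_{D_s}u\,dm . \]
Each $D_s$ is a half-line or is empty, and $n(0)=0$. If $\sigma$ is as in Lemma~\ref{lem:minimal}(ii), then
\begin{equation}\label{eqn:visit}
\Prob(Y\text{ visits }D_s\text{ by time }\sigma)\le s .
\end{equation}

\emph{Lower bound.} Let $\tau$ be an embedding with $\E[\tau^p]<\infty$, and take $\sigma\le\tau$ from Lemma~\ref{lem:minimal}(i). Let $\sigma^*$ be the decreasing rearrangement of $\sigma$ on $(0,1)$, and let $\sigma^{**}(s)=s^{-1}\int_0^s\sigma^*$. The time spent in $D_s\cap(\ell,r)$ before $\sigma$ has mean $n(s)$. It is at most $\sigma$, and it vanishes outside the event in (\ref{eqn:visit}). Hence $n(s)\le\int_0^s\sigma^*$.

Now $N(z)\le n(\theta(z))$ and $\sigma^{**}$ is nonincreasing. So, by the inequalities of H\"older and Hardy,
\[ E_p^+\le\int_{(0,1]}(\sigma^{**})^{p-1}dn\le\int_0^1(\sigma^{**})^{p-1}\sigma^*\,ds\le\Big(\frac p{p-1}\Big)^{p-1}\E[\sigma^p]\le e\,\E[\tau^p]. \]

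\emph{Upper bound.} Suppose $E_p<\infty$. Then $N$ is finite, so $E_1<\infty$. The set $\{z\ge0:N(z)\le v\}$ has mass at most $v$ under $u\,dm$. Therefore $n(s)^p\le p\int_{D_s}N^{p-1}u\,dm$. By Fubini's theorem,
\begin{equation}\label{eqn:nbound}
n(1)^p\le pE_p^+,\qquad\int_0^1\Big(\frac{n(s)}s\Big)^pds\le\frac p{p-1}E_p^+ .
\end{equation}
Define the nonincreasing function
\[ \Phi(v)=\int_{(0,1]}\frac{dn(s)}{s\vee v}=n(1)+\int_v^1\frac{n(s)}{s^2}\,ds . \]
The dual Hardy inequality gives $\|\Phi\|_{L^p(0,1)}\le n(1)+p\|n(s)/s\|_{L^p(0,1)}$.

Let $J=\sup_{t\le\tau_*}Y_t$, and let $K_t$ be the time spent in $[0,r)$ before $t\wedge\tau_*$. We use the filtration of the killed process, in which $\mathbf e$ is not known in advance. For a stopping time $S$, the strong Markov property and (\ref{eqn:green}) give
\[ \E[K_\infty-K_S\,|\,\sF_S]\le1_{\{S<\tau_*\}}\,3\Phi(\theta(Y_S^+))\le\E[3\Phi(\theta(J))\,|\,\sF_S]. \]
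The Garsia--Neveu lemma \cite[Chapter VI]{DM} states that if a continuous increasing adapted process $K$, null at zero, satisfies $\E[K_\infty-K_S|\sF_S]\le\E[Z|\sF_S]$ for all $S$, then $\|K_\infty\|_p\le p\|Z\|_p$. By (\ref{eqn:visit}), $\Prob(\theta(J)\le s)\le s$. Hence $\|K_\infty\|_p\le3p\|\Phi\|_{L^p(0,1)}$, and (\ref{eqn:nbound}) yields $\E[K_\infty^p]\le C_pE_p^+$. Adding the time spent below zero completes the proof.
\end{proof}

In Example~\ref{ex:fast} we have $m(dz)=(1+z^2)^{-2}dz$, so that $E_1\le u(0)m(\R)<\infty$. Also
\[ N(z)/\theta(z)\le(u(0)+2|z|)\,m([|z|,\infty)), \]
which is bounded. So $E_p<\infty$ for all $p\ge1$. Now let $\nu$ be symmetric, let $Z\sim\nu$ be independent of $Y$, and put $\tau=H_{-|Z|,|Z|}$. This is an embedding with $\E[\tau|Z]=q(Z)$, so it is minimal by Theorem~\ref{thm:hobson}. But $\E[\tau^p]\ge\int q^p\,d\nu$, and $q$ grows linearly.

\subsection{The case $p<1$}
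Here $\nu$ is arbitrary. We prove estimates for the tail of $\tau$, which are stronger than is needed. The stopping rule in part (ii) below is Rost's reversed barrier, built from finitely many atoms as in Cox and Peskir~\cite{CoxPeskir}. The new point is the bound.

\begin{proposition}\label{prop:tail}
\begin{enumerate}
\item[(i)] Every finite embedding satisfies $\kappa(t)\le\E[\tau\wedge t]+t\,\Prob(\tau>t)$ for all $t>0$.
\item[(ii)] If $\kappa(t)/t\to0$ as $t\to\infty$, then there is an embedding with $\Prob(\tau>t)\le2\kappa(t)/t$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $f\in\sC$ we have $f(Y_\tau)\wedge t\le f(Y_{\tau\wedge t})+t1_{\{\tau>t\}}$. Apply (\ref{eqn:fatou}).

(ii) First let $\nu$ be any law carried by finitely many sites in $(\ell,r)\setminus\{0\}$, with no hypothesis on $\kappa$. Initially all sites are open. We stop $Y$ when it visits an open site, and we close the site $z$ at the deterministic time when the probability of having stopped there reaches $\nu(\{z\})$. At any time only the nearest open site on each side can be visited. The masses stopped there grow continuously, since hitting times have no atoms. So the rule is well defined, by induction on the number of closed sites. Let $\tau$ be the resulting stopping time, with $\tau=\infty$ on paths which are never stopped.

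Fix $t$ with $\Prob(\tau>t)>0$. Let $a<0<b$ be the nearest open sites at time $t$, with $a=-\infty$ or $b=\infty$ if there is none on that side. Put $A=\overline I\setminus(a,b)$ and $f(z)=\E^z[e^{-H_A/t}]$. The unfilled part of $\nu$ at time $t$ has mass $\Prob(\tau>t)$ and lies in $A$, where $f=1$. Thus
\[ \int f\,d\nu=\E[f(Y_\tau);\tau\le t]+\Prob(\tau>t). \]
On the other hand $\tau\wedge t\le H_A$, so optional stopping gives
\[ f(0)=\E[e^{-(\tau\wedge t)/t}f(Y_{\tau\wedge t})]\le\E[f(Y_\tau);\tau\le t]+e^{-1}\Prob(\tau>t). \]
Subtracting,
\begin{equation}\label{eqn:rost}
(1-e^{-1})\Prob(\tau>t)\le\int f\,d\nu-f(0).
\end{equation}

On $(a,b)\cap(\ell,r)$ we have $\frac12f''=fm/t$ and $f\le1$, so $q-tf$ is convex there. Let $F$ be $q$ minus a supporting line of $q-tf$ at $0$. Then $F\ge tf$ on this interval, and $F(0)=tf(0)\le t$. If $b$ is finite then $F(b)\ge t\ge F(0)$, so $F\ge t$ on $[b,r)$ by convexity. The same holds at $a$. Hence $F\in\sC$ and $F\wedge t\ge tf$ on $(\ell,r)$. So the right-hand side of (\ref{eqn:rost}) is at most $\kappa(t)/t$, and $\Prob(\tau>t)\le2\kappa(t)/t$.

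For general $\nu$, choose laws $\nu_n$ of this kind converging weakly to $\nu$. Let $\tau_n$ and $\kappa_n$ be the corresponding stopping times and functions. In the definition of $\kappa(t)$, only those $f\in\sC$ with $f(0)\le t$ matter. Their parameters $(c,d)$ form a compact set, and $f(z)\wedge t$ is bounded and jointly continuous in $(c,d,z)$. Hence $\limsup_n\kappa_n(t)\le\kappa(t)$.

By the compactness of randomised stopping times \cite{BC}, a subsequence of $(Y,\tau_n)$ converges in law to $(Y,\tau)$, where $\tau$ is a randomised stopping time with values in $[0,\infty]$. Then
\[ \Prob(\tau>t)\le\liminf_n\Prob(\tau_n>t)\le2\kappa(t)/t , \]
so $\tau$ is finite. For bounded continuous $k\ge0$ it follows that
\[ \E[k(Y_\tau)]=\lim_n\E[k(Y_{\tau_n});\tau_n<\infty]\le\lim_n\int k\,d\nu_n=\int k\,d\nu . \]
Both laws have mass one, so $Y_\tau\sim\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural} for $p<1$]
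Integrating (i) against $p(1-p)t^{p-2}dt$ gives $E_p\le(2-p)\E[\tau^p]$ for every embedding. Conversely, suppose $E_p<\infty$. Since $\kappa$ is nonnegative and nondecreasing, $\kappa(t)/t\to0$. The embedding in (ii) then has $\E[\tau^p]\le2p\int_0^\infty t^{p-2}\kappa(t)\,dt=2E_p/(1-p)$.
\end{proof}

For Brownian motion it is enough to take $f(z)=(z-v)^2$ with $|v|\le\sqrt t$. The function $(z-v)^2\wedge t-v^2$ is at most $z^2\wedge t-2vz1_{\{|z|\le\sqrt t\}}$. When $|v|=\sqrt t/2$ it differs from $-2vz1_{\{|z|\le\sqrt t\}}$ by at most a constant times $z^2\wedge t$. Using also $v=0$, we see that $\kappa(t)$ is comparable to
\[ \int(z^2\wedge t)\,\nu(dz)+\sqrt t\,\Big|\int_{|z|\le\sqrt t}z\,\nu(dz)\Big| . \]
This gives Example~\ref{ex:davis}.

\section{Bounded embeddings in Brownian motion}

In this section $W$ is a Brownian motion null at zero. A law with a bounded embedding is centred, so we assume that $\nu$ is centred and not $\delta_0$. Dilating $\nu$ multiplies $M_\infty$, $\Gamma_0$ and $\Gamma_1$ by the same factor. To prove Theorem~\ref{thm:bounded} it is therefore enough to show two things:
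\begin{itemize}
\item an embedding $\tau\le1$ forces $\Gamma_0+\Gamma_1\le C$;
\item $\Gamma_0+\Gamma_1\le1$ gives an embedding $\tau\le C$.
\end{itemize}
Here and below $C$ is a universal constant, whose value may change. Put $c(z)=\int(y-z)^+\nu(dy)$.

\begin{lemma}\label{lem:tails}
If $\Gamma_0$ is bounded by a universal constant, then $g$ is continuous, $|g(0)|\le C$ and $|g(\xi)-g(\eta)|\le C(1+|\xi-\eta|)$. Moreover, for $\xi\ge0$,
\begin{equation}\label{eqn:cbounds}
c(g(\xi))\le Ce^{-\xi},\qquad c(g(\xi)-1)\ge\tfrac12e^{-\xi}.
\end{equation}
\end{lemma}

\begin{proof}
A jump of $g$ would make $\Gamma_0$ infinite. By monotonicity we have $(g(\xi+\frac12)-g(\xi))^2\log2\le\Gamma_0$, which bounds the increments. The law $\nu$ is the image under $g$ of the logistic law, whose density is at most $e^{-|\eta|}$. Integrating the bound on increments gives the first inequality in (\ref{eqn:cbounds}). Since $\nu$ is centred it also gives $|g(0)|\le C$. Finally, $\nu([g(\xi),\infty))\ge1/(1+e^\xi)\ge\frac12e^{-\xi}$.
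\end{proof}

For an integrable embedding $\tau$ put $c_t(z)=\E[(W_{t\wedge\tau}-z)^+]$. This function is jointly continuous, convex in $z$ and nondecreasing in $t$, and $z^-=c_0(z)\le c_t(z)\le c(z)$. We study it by running a second Brownian motion $B$ backwards in time. This device comes from the optimal stopping description of Root's barrier in Cox and Wang~\cite{CoxWang}.

Since $\tau\wedge(t+v)\le(\tau\wedge t)+v$, we have $c_{t+v}(z)\le\E^z[c_t(B_v)]$. Hence
\begin{equation}\label{eqn:sub}
(c_{t-v}(B_v))_{0\le v\le t}\text{ is a submartingale.}
\end{equation}
Given $s\in(0,1)$, write $x=Q(s)$ and
\[ \lambda(z)=\int_s^1(Q(v)-z)\,dv=c(x)+(1-s)(x-z). \]
Set $w_t=\lambda-c_t$ and $V=c-\lambda$. Then $w_t$ is concave in $z$ and nonincreasing in $t$, and $-V\le w_t\le\lambda$. Also
\begin{equation}\label{eqn:V}
V(z)=\int_0^s(Q(v)-z)^+dv+\int_s^1(z-Q(v))^+dv .
\end{equation}

\subsection{The condition is necessary}
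Let $\tau\le1$ be an embedding. Then $c_t=c$ and $w_t\le0$ for $t\ge1$.

\begin{lemma}\label{lem:nec0}
$\Gamma_0\le C$.
\end{lemma}

\begin{proof}
Fix $s$, and set
\[ K=\pi e^{\pi^2/2},\qquad\eps_k=\frac{s(1-s)}{K+2}K^{-k},\qquad d_k=Q(s+\eps_k)-x . \]
We claim that $\sum_{k\ge0}d_k^2\le1$.

As $\nu$ is centred, $w_0(z)=\min\{\lambda(z),\int_0^s(z-Q(v))dv\}$. Therefore
\[ w_0(x+d_0/2)\ge\min\{1-s-2\eps_0,s\}\,d_0/2\ge K\eps_0d_0/2 . \]
Suppose that $d_k>0$ and $w_t(x+d_k/2)\ge K\eps_kd_k/2$ for some $t$. By (\ref{eqn:V}), $V(x+y)\le\eps_ky$ for $0\le y\le d_k$. So $\tilde w_v(y)=w_v(x+y)+\eps_ky$ is nonnegative and concave on $[0,d_k]$ for every $v$. It follows that
\[ \tilde w_t(y)\ge K\eps_k\min\{y,d_k-y\}\ge K\eps_k\frac{d_k}\pi\sin\frac{\pi y}{d_k}. \]
Apply (\ref{eqn:sub}) up to the exit time from $[x,x+d_k]$. For $0\le y\le d_k/2$ we get
\[ \tilde w_{t+d_k^2}(y)\ge e^{-\pi^2/2}K\eps_k\frac{d_k}\pi\sin\frac{\pi y}{d_k}\ge2\eps_ky . \]
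Thus $w_{t+d_k^2}(x+y)\ge\eps_ky=K\eps_{k+1}y$ for these $y$, which include $d_{k+1}/2$. By induction $w$ takes a positive value at time $d_0^2+\dots+d_k^2$ whenever $d_k>0$. The claim follows.

By monotonicity, $\int_0^{\eps_0}(Q(s+\eps)-Q(s))^2d\eps/\eps\le\log K$. Now let $s=1/(1+e^{-\xi})$. Increasing $\xi$ by $h\le1$ increases $s$ by at most $ehs(1-s)$. So, with $h_0=1/(e(K+2))$,
\[ \int_0^{h_0}(g(\xi+h)-g(\xi))^2\,\frac{dh}h\le\log K\qquad\text{for all }\xi . \]
This makes $g$ continuous and bounds $g(\xi+h_0/2)-g(\xi)$. Hence it also bounds the integral over $[h_0,1]$. Negative values of $h$ are handled by reflecting $\nu$.
\end{proof}

\begin{lemma}\label{lem:nec1}
$\Gamma_1\le C$.
\end{lemma}

\begin{proof}
By reflection take $\xi>0$. Lemma~\ref{lem:tails} applies, by Lemma~\ref{lem:nec0}. Put $z_0=g(\xi)-1$. If $z_0\le0$ then $g(\xi)-g(0)\le C$ and there is nothing to prove. Otherwise set
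\[ z_j=\min\{z_0,g(\xi_{2^j})^+\}\quad(j\ge1),\qquad\Delta_j=z_j-z_{j+1}\quad(j\ge0). \]
If $\Delta_j>0$ then $z_{j+1}\ge g(\xi_{2^{j+1}})$, so $c(z_{j+1})\le Ce^{-\xi+2^{j+1}}$ by (\ref{eqn:cbounds}).

Let $K'$ be a large constant, put $t_j=\Delta_j^2/(K'2^j)$, and suppose that $\sum_jt_j\ge1$. Cover $[0,1]$ by consecutive time slots of lengths $t_0,t_1,\dots$. Start $B$ at $z_0$ and stop it if it hits $z_{j+1}$ during slot $j$. If this does not happen by time $1$, stop it at time $1$.

A path which survives to the start of slot $j$ is then at or above $z_j$. So it is stopped in that slot with probability at most $e^{-\Delta_j^2/(2t_j)}=e^{-K'2^{j-1}}$. A path which survives to time $1$ ends in $[0,\infty)$, where $c_0=0$. By (\ref{eqn:cbounds}) and (\ref{eqn:sub}),
\[ \tfrac12e^{-\xi}\le c(z_0)=c_1(z_0)\le Ce^{-\xi}\sum_{j\ge0}\exp(2^{j+1}-K'2^{j-1}). \]
This is false for a suitable universal $K'$. Hence $\sum_j2^{-j}\Delta_j^2\le K'$.

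Since $2^{-j/2}(z_0-z_j)=\sum_{i<j}2^{-(j-i)/2}\,2^{-i/2}\Delta_i$, Young's inequality gives $\sum_j2^{-j}(z_0-z_j)^2\le C$. For $j\ge1$ and $2^{j-1}\le h\le2^j$ we have
\[ 0\le g(\xi)-g(\xi_h)\le z_0-z_j+1+|g(0)| . \]
Summing over $j$ bounds the integral defining $\Gamma_1$.
\end{proof}

\subsection{The condition is sufficient}
Suppose $\Gamma_0+\Gamma_1\le1$. By Lemma~\ref{lem:tails}, $\nu\in L^2$. Root's theorem~\cite{Root} then provides a closed set $\sR\subset[0,\infty)\times\R$, stable under increasing the time coordinate, such that $\tau=\inf\{t:(t,W_t)\in\sR\}$ is an integrable embedding. We use this $\tau$ from now on.

By Tanaka's formula, $c(z)-c_t(z)$ is half the expected local time at $z$ between $t\wedge\tau$ and $\tau$. So $c_t(z)=c(z)$ on $\sR$. In the sense of distributions on $\{t>0\}$,
\[ (\partial_z^2-2\partial_t)c_t=\Prob(W_\tau\in dz,\tau\le t)\,dt , \]
and this measure is carried by $\sR$. So $c_t(z)$ is a smooth solution of the heat equation off $\sR$. Let $\rho$ be the first time $v$ at which $(t-v,B_v)\in\sR$, and let $\sigma\le t$ be a stopping time up to which $B$ is bounded. Then
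\begin{equation}\label{eqn:mart}
c_t(z)=\E^z\big[c(B_\rho)1_{\{\rho<\sigma\}}+c_{t-\sigma}(B_\sigma)1_{\{\rho\ge\sigma\}}\big].
\end{equation}

The first lemma uses $\Gamma_1$ to show that enough mass reaches the tails in bounded time.

\begin{lemma}\label{lem:travel}
There are universal constants $t^*$ and $n_0$ such that, for integers $n\ge n_0$ and all $\xi\ge2^n$,
\[ c_{t^*}\big(g(\xi-2^n)-2\big)\ge\tfrac12e^{-\xi+2^{n-1}} . \]
\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $2^k\le\xi$. Put $z_j=g(\xi-2^j)-2$ for $n\le j\le k$, and $z_{k+1}=\min\{z_k,-1\}$. For $n\le j\le k$ let $\Delta_j=z_j-z_{j+1}$ and $t_j=2^{1-j}(\Delta_j+2)^2$. Then $0\le\Delta_j\le g(\xi)-g(\xi_{2^{j+1}})+C$, while
\[ \sum_{j\ge0}2^{-j}\big(g(\xi)-g(\xi_{2^j})\big)^2\le2\Gamma_1 . \]
So $\sum_jt_j\le t^*$ for a universal $t^*$.

Put $T_j=t_j+\dots+t_k$ and $a_j=\frac12e^{-\xi+2^{j-1}}$. We show by downward induction that $c_{T_j}(z_j)\ge a_j$; the case $j=n$ gives the lemma. For $j=k+1$ we have $T_{k+1}=0$ and $c_0(z_{k+1})\ge1\ge a_{k+1}$.

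For the inductive step apply (\ref{eqn:mart}) at $(T_j,z_j)$, with $\sigma=H_{z_{j+1},z_j+1}\wedge t_j$. By (\ref{eqn:cbounds}), $c\ge a_{j+1}$ on $(-\infty,z_j+1]$. So on the event $\{\sigma=H_{z_{j+1}}\}$ the variable inside the expectation is at least $a_{j+1}$, whether or not $\rho<\sigma$. This event contains $\{B_{t_j}\le z_{j+1},\ H_{z_j+1}>t_j\}$. By the reflection principle the latter has probability
\[ \Prob(\Delta_j\le W_{t_j}\le\Delta_j+2)\ge\frac2{\sqrt{2\pi t^*}}\,e^{-2^{j-2}}\ge e^{-2^{j-1}}, \]
provided $n_0$ is large enough. Thus $c_{T_j}(z_j)\ge a_{j+1}e^{-2^{j-1}}=a_j$.
\end{proof}

From now on fix $s\ge1/2$, and let $\xi\ge0$ satisfy $s=1/(1+e^{-\xi})$. Note that $1-s\le e^{-\xi}\le2(1-s)$.

\begin{lemma}\label{lem:start}
There is a universal $R\ge1$ such that $w_{t^*}(x\pm R)\le-(1-s)$. Moreover $w_t\le C(1-s)$ on $[x-R,x+R]$ for all $t$.
\end{lemma}

\begin{proof}
By (\ref{eqn:cbounds}), $w_t(z)\le\lambda(z)\le(1-s)(C_0+x-z)$ for a universal $C_0$. This gives the last assertion. It also gives the inequality at $x+R$, provided $R\ge C_0+1$.

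Take $R=C_12^n$, where $C_1$ is a large universal constant and $n\ge n_0$ is chosen below. If $\xi<2^n$ then $|x|\le C2^n$, and for large $C_1$,
\[ w_0(x-R)\le\tfrac12(C_0+R)-(R-x)\le-1 . \]
If $\xi\ge2^n$ then $x-R\le g(\xi-2^n)-2$ for large $C_1$. Since $c_{t^*}$ is nonincreasing, Lemma~\ref{lem:travel} gives
\[ w_{t^*}(x-R)\le(1-s)\big(C_0+C_12^n-\tfrac12e^{2^{n-1}}\big). \]
Choose $n$ so that the bracket is at most $-1$.
\end{proof}

We now use $\Gamma_0$ to shrink the interval $[x-R,x+R]$ to a point.

\begin{lemma}\label{lem:shrink}
There is a universal $T$ such that $c_T(x)=c(x)$.
\end{lemma}

\begin{proof}
Put $\eps^*=(1-s)/4$ and $\omega(\eps)=Q(s+\eps)-Q(s-\eps)$. For $\eps\le\eps^*$, the levels $s\pm\eps$ correspond to arguments of $g$ within $\eps/\eps^*$ of $\xi$. Hence $\int_0^{\eps^*}\omega(\eps)^2d\eps/\eps\le2\Gamma_0$.

Let $d_j=R2^{-j}$, and let $\eps_j$ be the largest $\eps\le\eps^*$ with $\omega(\eps)\le d_j/4$. These numbers are positive, by continuity, and nonincreasing. We have
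\begin{equation}\label{eqn:dini}
\sum_{j\ge0}d_j^2\log\frac{\eps^*}{\eps_j}=\int_0^{\eps^*}\sum_{j:\,\eps_j<\eps}d_j^2\,\frac{d\eps}\eps\le C\int_0^{\eps^*}\omega(\eps)^2\frac{d\eps}\eps\le C .
\end{equation}
Set $\gamma_j=4^{-j}\eps_j/R$. We construct times $S_j$ with
\begin{equation}\label{eqn:ind}
w_{S_j}(x\pm d_j)\le-\gamma_jd_j .
\end{equation}
By Lemma~\ref{lem:start} we may take $S_0=t^*$.

Given $S_j$, consider the convex function $\chi(z)=\gamma_j(|z-x|-d_j/4)^+$. By (\ref{eqn:V}) and the choice of $\eps_j$, $\chi\le V$. So $w_t+\chi\le0$ on $\sR$. By (\ref{eqn:ind}), the same inequality holds at $x\pm d_j$ for all $t\ge S_j$. Between these two points, $w_t+\chi\le C(1-s)$.

Apply (\ref{eqn:mart}) at time $S_j+\delta$ with $\sigma=H_{x-d_j,x+d_j}\wedge\delta$, and use the convexity of $\chi$. For $|z-x|\le d_j$ this gives
\[ w_{S_j+\delta}(z)+\chi(z)\le C(1-s)\,\Prob^z(H_{x-d_j,x+d_j}>\delta)\le C_2(1-s)e^{-\delta/d_j^2}, \]
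with $C_2\ge1$ universal. The last step holds because $\E^z[\exp(H_{x-d_j,x+d_j}/d_j^2)]\le1/\cos\sqrt2$. Choose
\[ \delta_j=d_j^2\log\frac{8C_2(1-s)}{\gamma_jd_j},\qquad S_{j+1}=S_j+\delta_j . \]
Since $\chi(x\pm d_{j+1})=\gamma_jd_j/4$, we obtain $w_{S_{j+1}}(x\pm d_{j+1})\le-\gamma_jd_j/8\le-\gamma_{j+1}d_{j+1}$. This is (\ref{eqn:ind}) for $j+1$.

As $\gamma_jd_j=8^{-j}\eps_j$, (\ref{eqn:dini}) shows that $\sum_j\delta_j\le C$. So for a universal $T$ we have $w_T(x\pm d_j)<0$ for every $j$. By continuity $w_T(x)\le0$, which says that $c_T(x)\ge\lambda(x)=c(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The lower bound is given by Lemmas~\ref{lem:nec0} and~\ref{lem:nec1}. For the upper bound, Lemma~\ref{lem:shrink} shows that $c_T=c$ at $Q(s)$ for $s\ge1/2$. The same holds for $s\le1/2$, by reflecting $\nu$ and $\sR$. Since $Q$ is continuous, its range is an interval whose closure is the support of $\nu$. Outside the support, $c=c_0\le c_T\le c$. Hence $c_T=c$ everywhere, and $\tau\wedge T$ is an embedding of $\nu$.
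\end{proof}

\subsection{An example}
We return to Example~\ref{ex:thin}. The support is bounded, so $\Gamma_1<\infty$. The density is even, and is increasing on $(0,z_0)$ for small $z_0$. So the increment of $Q$ over any interval of length $\eps<1/2$ is at most $2Q(\frac12+\eps)$. Therefore $\Gamma_0<\infty$ if and only if $\int_{0+}Q(\frac12+\eps)^2d\eps/\eps<\infty$. By Fubini's theorem this is equivalent to
\[ \int_{0+}z\log\frac1{\nu([0,z])}\,dz<\infty . \]
Near zero the integrand is comparable to $z^{-1}(\log(1/z))^{-a}$, so the condition is $a>1$.

\section{Returning to general diffusions}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $s^X$ be a scale function of $X$ with $s^X(x)=0$. If $\mu$ charges an endpoint at which $s^X$ is infinite, then there is no finite embedding, and we set $E_p=\infty$. Otherwise put $Y=s^X(X)$, and let $\nu$ be the image of $\mu$ under $s^X$. The embeddings of $\mu$ in $X$ are exactly the embeddings of $\nu$ in $Y$. The result follows from Theorem~\ref{thm:natural} and (\ref{eqn:E1}), since $2e<6$.
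\end{proof}

Theorem~\ref{thm:bounded} carries over to any diffusion whose natural scale version solves $dY_t=\eta(Y_t)dW_t$ on $\R$, with $0<\eta_0\le\eta\le\eta_1<\infty$. Indeed $\eta_0^2t\le[Y]_t\le\eta_1^2t$, so a time change shows that a bounded embedding requires $\nu$ to be centred, and that in this case
\[ \frac{\Gamma_0+\Gamma_1}{C\eta_1^2}\le M_\infty\le\frac{C(\Gamma_0+\Gamma_1)}{\eta_0^2}. \]
We have not obtained a criterion at $p=\infty$ for an arbitrary speed measure. Together with Theorem~\ref{thm:general}, such a criterion would cover every diffusion over the whole range $0<p\le\infty$.

\end{document}
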